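# Order of the chiral transition at large $N_f$ in the untruncated local potential approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fejős and Hatsuda truncated the three-dimensional chiral Ginzburg-Landau potential at $\mathcal O(\phi^6)$ and reported infrared stable fixed points for all $N_f\ge5$, including $N_f=\infty$. We remove the truncation at $N_f=\infty$, using the same flow equation and keeping all single- and multi-trace interactions. Potentials with the symmetry breaking pattern of QCD, including all quartic ones, lie in a class of Lee-Yang type that the flow preserves. We show analytically that every fixed point in this class has either no relevant direction or at least two. The predicted transition is therefore of first order. We also show that at large $N_f$ the "flavor continuous" fixed point has three relevant directions in the $\phi^6$ truncation itself. Finally, at every finite $N_f$, the anomaly-free untruncated flow from these potentials never reaches the region $g_2<0$ in which that fixed point lies.

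## I. Introduction

A continuous chiral transition in massless QCD requires a three-dimensional fixed point with exactly one relevant symmetric direction. Pisarski and Wilczek [1] found none in the $\epsilon$ expansion for $N_f\ge3$. Fixed-dimension perturbation theory [2] and truncated functional renormalization group (FRG) flows [3] agreed. Lattice simulations, on the other hand, see no first order transition in the continuum chiral limit over a wide range of $N_f$ [4,5].

Building on [6], Fejős and Hatsuda [7] proposed a resolution. They kept all interactions up to $\mathcal O(\phi^6)$ in the local potential approximation (LPA) and found a family of fixed points $\tilde C^{N_f}$, reported as stable for every $N_f\ge5$. They also reported a stable point $C_1^\infty$ at $N_f=\infty$. This result is quoted in support of a second order transition [8], while other recent work regards a Ginzburg-Landau fixed point as disfavored by unsuccessful searches [9]. Reference [7] leaves open what happens without the field expansion. Global fixed point potentials have been obtained numerically for the $O(N)\times O(2)$ model [10], which has two invariants. We know of no such analysis when the number of invariants grows with $N_f$.

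Our aim is to answer this question at $N_f=\infty$. The main result is that the untruncated LPA has no infrared stable fixed point that can be reached from a quartic potential with $g_2\ge0$, at any coupling strength. The same holds for a larger family that includes sextic and nonpolynomial potentials.

Several tools come from earlier work. We use Morris's map to the Polchinski equation [11], whose planar limit is known to be of Hamilton-Jacobi type [12], and the collective field method [13]. Planar fixed points of the quartic Hermitian model were studied with Wilson's approximate recursion in [14]. The obstruction we use is the LPA form of the reality condition on double-trace couplings [15]. The invariant class is modeled on the Lee-Yang property [16]. The use of log-convex Fourier coefficients has a precedent in the theory of Stokes waves [17].

Section II derives the planar flow, and Sec. III identifies the invariant class. Section IV classifies its fixed points and compares the outcome with [7]. Section V contains the conclusions, and three derivations are given in appendices.

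## II. FRG for the $U(N_f)\times U(N_f)$ model

Write $N\equiv N_f$ and $t=\ln(\Lambda/k)$. The anomalous determinant is of order $\phi^N$ and is omitted, as in [7] for $N>6$. We drop field-independent terms throughout.

After constant rescalings, the LPA flow of [7], with Litim's regulator, reads

$$\partial_tU=3U-\tfrac12\Phi\cdot\nabla U-\mathrm{tr}\,(1+U'')^{-1},\qquad 1+U''>0. \tag{1}$$

Here $\Phi$ is a complex $N\times N$ matrix with norm $|\Phi|^2=\mathrm{Tr}\,\Phi^\dagger\Phi$. Put $J=\Phi+\nabla U$ and $V(J)=U(\Phi)+\frac12|J-\Phi|^2$. Then $\nabla V=J-\Phi$ and $(1+U'')^{-1}=1-V''$, so that [11]

$$\partial_tV=\nabla^2V-|\nabla V|^2-\tfrac12J\cdot\nabla V+3V. \tag{2}$$

### A. Planar variables

Let $\sqrt{2N}\,x_i$ be the singular values of $J$, and let $\rho$ be the even probability density of the numbers $\pm x_i$. In the planar limit $V=2N^2\mathcal V[\rho]$. This is the large-$N$ scaling used in [7].

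Brackets $\langle\cdot\rangle$ denote the average of each variable with $\rho$, and $\|f\|^2=\langle f^2\rangle$. We write

$$f[x,y]=\frac{f(x)-f(y)}{x-y},\qquad H(x)=\mathrm P\!\!\int\frac{\rho(y)\,dy}{x-y},$$

and $f[x,y,z]$ for the second divided difference. For a functional $F$ let $\mathsf DF=\partial_x\,\delta F/\delta\rho(x)$. A displacement $x\to x+\varepsilon X(x)$, with $X$ odd, changes $F$ by $\varepsilon\langle X\,\mathsf DF\rangle$.

Define

$$\chi=\mathsf D\mathcal V,\qquad\varphi=x-\chi,\qquad G(x,y)=\varphi[x,y].$$

The singular values of $\Phi$ are $\sqrt{2N}\varphi(x_i)$. The numbers $G(x_i,\pm x_j)$ are the eigenvalues of $(1+U'')^{-1}$ on the off-diagonal modes, so $\varphi$ is nondecreasing.

### B. Planar flow equation

The Jacobian of the singular value decomposition is $\exp(2N^2\langle\ln|x-y|\rangle)$. It supplies the leading part of the Laplacian, and (2) becomes

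$$\partial_t\mathcal V=\langle 2H\chi-\chi^2-\tfrac12x\chi\rangle+3\mathcal V. \tag{3}$$

Set $\mathcal S=2\mathcal V+\frac14\langle x^2\rangle-\langle\ln|x-y|\rangle$, so that $\mathsf D\mathcal S=\frac52x-2\varphi-2H$. Completing the square in (3), with $\langle xH\rangle=\frac12$, gives

$$\partial_t\mathcal S=-\tfrac12\|\mathsf D\mathcal S\|^2+3\mathcal S+E, \tag{4}$$

$$E[\rho]=2\langle H^2\rangle+3\langle\ln|x-y|\rangle-\tfrac58\langle x^2\rangle. \tag{5}$$

We also use the standard identity $\langle H^2\rangle=\frac{\pi^2}{3}\int\rho^3$ [13].

We make the usual regularity assumptions of a saddle-point treatment. The planar limit exists. At a fixed point, $\mathcal S$ is smooth near its minimum, which is a continuous density of compact support. Solutions of the flow equations are unique and are given by the Lie-Trotter product of their parts. No expansion in the field or in the couplings is made.

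## III. Flows from Ginzburg-Landau potentials

### A. Initial conditions

Let $I_1=\mathrm{Tr}\,\Phi^\dagger\Phi$ and $I_2=\mathrm{Tr}(\Phi^\dagger\Phi-I_1/N)^2$. We consider all bare potentials

$$U=u_0(I_1)+u_1(I_1)\,I_2,\qquad u_1\ge0, \tag{6}$$

for which (1) is defined. A positive $u_1$ favors $\Phi\propto\mathbb 1$, the breaking pattern of QCD. The family contains the quartic model of [1] with $g_2\ge0$, and the potentials of [7] with $g_2,\lambda_2\ge0$ and $g_3=0$.

Let $\mathcal C$ be the class of real odd functions that are analytic in $\mathrm{Re}\,x>0$ and have nonnegative real part there. By the Herglotz representation, these are

$$\varphi(x)=\alpha x+\int_0^\infty\frac{x\,d\mu(\tau)}{x^2+\tau^2},\qquad\alpha\ge0,\quad\mu\ge0. \tag{7}$$

By Montel's theorem, $\mathcal C$ is closed under pointwise limits. We say that a potential belongs to $\mathcal C$ if its $\varphi$ does for every $\rho$.

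For (6), the relation $J=\Phi+\nabla U$ reads $x=s\varphi+g\varphi^3$, with coefficients that depend on $\rho$ but not on $x$. We have $g\ge0$ because $u_1\ge0$, and $s>0$ because $1+U''>0$.

The critical values of this cubic are imaginary, so its real inverse continues analytically to $\mathrm{Re}\,x>0$. The real part of the inverse cannot vanish there, since imaginary $\varphi$ gives imaginary $x$. Hence (6) belongs to $\mathcal C$.

### B. Invariance of the class

Apply $\mathsf D$ to (3), using $\langle2H\chi\rangle=\langle\chi[x,y]\rangle$. The second functional derivatives cancel along a characteristic, that is, when $\rho_t$ moves with velocity $\mathsf D\mathcal S$. What remains is

$$\partial_t\varphi=2\!\int\!\varphi[x,x,y]\,\rho_t(y)\,dy+2\varphi\varphi'+\big(\tfrac12\varphi-\tfrac52x\varphi'\big). \tag{8}$$

Each of the three terms generates a flow that preserves $\mathcal C$.

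*First term.* It annihilates $\alpha x$. For $f_\tau=x/(x^2+\tau^2)$ one has

$$\int f_\tau[x,y]\rho(y)\,dy=\frac{\tau\,\theta(\tau)}{x^2+\tau^2},\qquad\theta(\tau)=\int\frac{\tau\rho(y)\,dy}{y^2+\tau^2}. \tag{9}$$

Differentiating in $x$ shows that this term sends $f_\tau$ to $2\theta\,\partial_\tau f_\tau$. It therefore transports $\mu$ with velocity $2\theta>0$ and keeps it positive.

*Second term.* Its solution is $\varphi_t(x)=\varphi_0(z)$, where $z=x+2t\varphi_0(z)$. The right side maps the half-plane $\mathrm{Re}\,z>0$ into $\mathrm{Re}\,z\ge\mathrm{Re}\,x$. For a short step its slope $2t\alpha$ at infinity is below one. The Denjoy-Wolff theorem then gives a unique solution $z(x)$ in the half-plane, analytic in $x$, so $\varphi_t\in\mathcal C$. This is the subordination argument of free convolution [18].

*Third term.* Its solution is $e^{t/2}\varphi_0(e^{-5t/2}x)$.

Since $\mathcal C$ is closed, the Lie-Trotter product of these flows preserves it as well. Every fixed point reached from (6) thus belongs to $\mathcal C$.

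## IV. Fixed points

We now show that **every planar fixed point in $\mathcal C$ has either no relevant direction or at least two.**

### A. Stationarity and the reality bound

From here on, $\rho$ is the minimum of $\mathcal S$ at the fixed point. The condition $\mathsf D\mathcal S=0$ gives, on the support of $\rho$,

$$H=\tfrac54x-\varphi. \tag{10}$$

Let $A$ be the Hessian of $\mathcal S$ with respect to displacements. It is symmetric in the norm $\|\cdot\|$. The linearized flow is

$$\partial_t\,\delta\mathcal S=3\,\delta\mathcal S-\langle\mathsf D\mathcal S\;\mathsf D\delta\mathcal S\rangle.$$

Hence each eigenvalue $\Delta$ of $A$ is the dimension of a symmetric perturbation, which is relevant if $\Delta<3$. Products of these perturbations have the corresponding sums as dimensions.

At a fixed point, (4) gives $E=\frac12\|\mathsf D\mathcal S\|^2-3\mathcal S$. Expanding around $\rho$ shows that $E$ is stationary and that its second variation is

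$$Q(X)=\|AX\|^2-3\langle XAX\rangle.$$

Therefore

$$Q(X)+\tfrac94\|X\|^2=\|(A-\tfrac32)X\|^2\ge0. \tag{11}$$

A stationary point of $E$ that violates (11) would have a dimension $\frac32\pm i\nu$, and cannot come from a real potential.

The variations of $E$ can be written in two ways. Under a displacement, $\int\rho^3\to\int\rho^3(1+\varepsilon X')^{-2}$. This gives

$$3\langle X[x,y]\rangle=\tfrac54\langle xX\rangle+\tfrac{4\pi^2}{3}\!\int\!\rho^3X', \tag{12}$$

$$Q(X)=4\pi^2\!\int\!\rho^3X'^2-3\langle X[x,y]^2\rangle-\tfrac54\|X\|^2. \tag{13}$$

Where $\rho>0$, Eq. (12) is equivalent to

$$(\pi^2\rho^2)'=\tfrac58x-3H. \tag{14}$$

For the second form, introduce the operator

$$Lf(x)=2\,\mathrm P\!\!\int\frac{f[x,y]}{x-y}\,\rho(y)\,dy,\qquad\langle fLg\rangle=\langle f[x,y]\,g[x,y]\rangle.$$

Then $Lx=2H$, and a displacement sends

$$2H\to2H-\varepsilon LX+2\varepsilon^2\,\mathrm P\!\!\int\frac{X[x,y]^2}{x-y}\,\rho(y)\,dy+\dots$$

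The first variation of (5) gives $(L-\frac12)(L-\frac52)x=0$. By (10), $\varphi=\frac12(\frac52-L)x$ and $\chi=\frac12(L-\frac12)x$, so

$$L\varphi=\tfrac12\varphi,\qquad L\chi=\tfrac52\chi. \tag{15}$$

The second variation of $2\langle H^2\rangle$ is $\|LX\|^2+4\langle H[x,y]X[x,y]^2\rangle$. With (10) we obtain

$$Q(X)=\|LX\|^2+2\langle XLX\rangle-\tfrac54\|X\|^2-4\langle G\,X[x,y]^2\rangle. \tag{16}$$

Let $R$ be the right end of the support of $\rho$. There are three cases.

### B. Case of a density with an interior zero

Suppose $\rho(c)=0$ for some $0\le c<R$. This includes every disconnected support. Take $X=\mathrm{sgn}\,x$ for $|x|>c$, and $X=0$ otherwise.

By (10) and (14), $\rho^2$ is Lipschitz. If the step is smoothed over $[c,c+\eta]$, the terms containing $\rho^3$ in (12) and (13) are $O(\eta^{1/2})$ and drop out. With $\bar x$ the mean of $x$ over $x>c$, Eq. (12) becomes

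$$3\langle X[x,y]\rangle=\tfrac54\,\bar x\,\|X\|^2.$$

Where $X[x,y]\ne0$, write it as $1/\ell$. If one of the two points lies in $[-c,c]$, then $\ell=|x-y|$. If they lie in opposite outer regions, then $\ell=|x-y|/2$. Since $\rho$ is even, the mean of $\ell$ is $\bar x$ in both groups.

The functions $\ell$ and $\ell^{-2}$ are oppositely ordered, so Chebyshev's inequality gives $\bar x\,\langle X[x,y]^2\rangle\ge\langle X[x,y]\rangle$. Equation (13) then yields

$$Q(X)\le-\tfrac52\|X\|^2,$$

which contradicts (11). Hence $\rho>0$ on $(-R,R)$ at every planar fixed point, whether or not it belongs to $\mathcal C$.

### C. Case of $\mu=0$

Here $\varphi=\alpha x$, and $\rho$ is a semicircle by (10). Equation (15) forces $\alpha=0$ or $\alpha=1$. The operator $L$ has eigenvalue $j(\frac52-2\alpha)$ on the Chebyshev polynomial of the second kind of degree $j$. By (16), $Q$ is the quadratic form of

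$$A^2-3A=L^2+(2-4\alpha)L-\tfrac54 .$$

For $\alpha=0$ this operator is at least $10$ on odd functions. Since $A\ge0$, there is no relevant direction. This is the high-temperature fixed point.

For $\alpha=1$ the operator equals $-2$ for both $j=1$ and $j=3$. Thus $A$ has two eigenvalues in $\{1,2\}$, and there are at least two relevant directions. This covers the Gaussian point, the $O(2N^2)$ point, and any other fixed point with the same $\rho$.

### D. Case of $\mu\ne0$

We exclude this case by deriving incompatible bounds on $\langle x^2\rangle$.

All functions involved are smooth. Away from the origin, $H$ is analytic by (7) and (10). Near the origin $\rho>0$, so (14) makes $\rho$ one derivative smoother than $H$. The Hilbert transform preserves local Hölder regularity, so this can be iterated.

*Lower bound.* Appendix A proves that

$$(L_x+L_y)G=2G^2-2G, \tag{17}$$

$$\Theta\equiv\langle G\,(L_x+L_y)G\rangle\ge\langle G^2\rangle-\langle G\rangle^2, \tag{18}$$

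where the subscript shows the variable on which $L$ acts.

Let $\gamma=\langle G\rangle$. Equation (17) gives $\langle G^2\rangle=\gamma$ and $\langle G^3\rangle=\gamma+\Theta/2$. Since $G$ is not constant, $0<\gamma<1$. By (15), $\varphi$ and $\chi$ are orthogonal, with

$$\|\varphi\|^2=2\gamma,\qquad\|\chi\|^2=\tfrac25(1-\gamma),\qquad\langle x^2\rangle=\tfrac15(2+8\gamma).$$

Equation (16) becomes

$$Q(q_1\varphi+q_2\chi)=-4\gamma q_1^2+4(1-\gamma)q_2^2-2\Theta\,(q_1-q_2)^2. \tag{19}$$

The bound (11) therefore reads

$$2\Theta\,(q_1-q_2)^2\le\tfrac12\gamma\,q_1^2+\tfrac{49}{10}(1-\gamma)\,q_2^2.$$

Minimize the right side at $q_1-q_2=1$, and use $\Theta\ge\gamma(1-\gamma)$ from (18). The result is $4(1-\gamma)+\frac{20}{49}\gamma\le1$, or $\gamma\ge\frac{147}{176}$. Hence

$$3\langle x^2\rangle\ge\tfrac{573}{110}>5.2. \tag{20}$$

*Fourier equations.* Put $x=R\cos\vartheta$ and expand

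$$H=\frac2R\sum_{j\ge0}c_j\cos(2j+1)\vartheta,\qquad\rho=\frac{2}{\pi R}\sum_{j\ge0}c_j\sin(2j+1)\vartheta,$$

where $c_0=1$ by normalization. With $\tau=\frac R2(r^{-1/2}-r^{1/2})$ and $0<r<1$,

$$\frac{x}{x^2+\tau^2}=\frac{4r}{R(1+r)}\sum_{j\ge0}(-r)^j\cos(2j+1)\vartheta.$$

Equations (7) and (10) then give, for $j\ge1$,

$$b_j\equiv(-1)^{j-1}c_j=\int\frac{2r^{j+1}}{1+r}\,d\mu>0. \tag{21}$$

By Cauchy-Schwarz, $b_{j+1}\ge b_j^2/b_{j-1}$ for $j\ge2$. Moreover $\rho(0)>0$ means $\sum_jb_j<1$.

Let $\kappa=3R^2/4$ and $p=b_1<1$, so that $3\langle x^2\rangle=\kappa(1+p)$. Multiply (14) by $dx/d\vartheta$ and take the coefficient of $\sin2m\vartheta$:

$$m\Big[\sum_{i+j=m-1}c_ic_j-2\sum_{j\ge0}c_jc_{j+m}\Big]=\kappa\,(c_{m-1}-c_m)-\tfrac5{36}\kappa^2\delta_{m1}.$$

With $S_m=\sum_{j\ge1}b_jb_{j+m}$, the first four equations are

$$(\kappa-2)p+2S_1=\kappa-1-\tfrac5{36}\kappa^2, \tag{22a}$$

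$$(4-\kappa)(b_1+b_2)=4S_2, \tag{22b}$$

$$(6-\kappa)(b_2+b_3)=3p^2+6S_3, \tag{22c}$$

$$(8-\kappa)(b_3+b_4)=8p\,b_2+8S_4. \tag{22d}$$

Every term in the infinite sums is positive, so discarding terms gives exact inequalities.

*Contradiction.* By (20), $\kappa>5.2/(1+p)$. By (22b), $\kappa<4$, and hence $p>0.3$.

In (22c) use $S_3\ge p\,b_3^2/b_2$, and in (22d) use $S_4\ge p\,b_4^2/b_3$. Completing the squares in $b_3$ and $b_4$, respectively, gives

$$v_1\equiv\frac{b_2}{b_1}\ge\frac{3}{k_3+k_3^2/24},\qquad v_2\equiv\frac{b_3}{b_2}\ge\frac{8}{k_4+k_4^2/32}, \tag{23}$$

where

$$k_3=\frac{6-\kappa}{p}\le\frac{0.8}{p}+\frac{5.2}{1+p},\qquad k_4=\frac{8-\kappa}{p}\le\frac{2.8}{p}+\frac{5.2}{1+p}.$$

The resulting lower bounds on $v_1$ and $v_2$ increase with $p$. In (22b) use $S_2\ge b_1b_3+b_3^2$ to obtain

$$\frac{p-0.3}{p(1+p)}\ge\frac{v_1v_2(1+v_1v_2)}{1+v_1}. \tag{24}$$

The right side increases with $v_1$ and $v_2$. The left side increases with $p$ on $[0.3,0.39]$. Evaluating at the endpoints shows that (24) fails throughout this range:

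| Range of $p$ | $v_1\ge$ | $v_2\ge$ | Left side $\le$ | Right side $\ge$ |
|---|---|---|---|---|
| $[0.30,\,0.36]$ | 0.352 | 0.423 | 0.123 | 0.126 |
| $[0.36,\,0.39]$ | 0.396 | 0.506 | 0.167 | 0.172 |

So $p>0.39$, and (23) gives $v_1>0.417$. Since $S_1\ge p^2v_1$, the left side of (22a) exceeds

$$\frac{p\,(3.2-2p)}{1+p}+0.834\,p^2 .$$

This function is above $0.805$ at $p=0.39$. Its derivative, $5.2/(1+p)^2-2+1.668p$, is positive on $[0,1]$. But the right side of (22a) is at most $0.8$ for any $\kappa$.

No fixed point with $\mu\ne0$ exists, which completes the classification.

### E. Order of the transition

Flows that start from (6) stay in $\mathcal C$, and $\mathcal C$ contains no fixed point with exactly one relevant direction. Reaching a critical point requires tuning a second parameter besides the temperature. By the criterion used in [1,7], the untruncated LPA predicts a first order chiral transition at $N_f=\infty$.

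### F. Relation to the $\phi^6$ truncation and the $\epsilon$ expansion

Reference [7] solves for the three sextic couplings and counts relevant directions among the remaining three. This locates the fixed points correctly, but it need not preserve their stability. Appendix B keeps all six couplings. At large $N$, the point $\tilde C^{N}$ then has, besides the thermal direction, the eigenvalues

$$\omega_\pm=-\frac{15}{N^2}\pm i\,\frac{\sqrt{60}}{N}+O(N^{-3}). \tag{25}$$

Negative real parts are relevant, so $\tilde C^N$ has three relevant directions. The point $C_1^\infty$ has an even number. A complex pair is also a sign of a truncation effect, because the linearization of (2) is symmetric with respect to the weight $e^{-2V-|J|^2/4}$.

There is a further obstruction at every finite $N\ge2$. Appendix C shows that the untruncated anomaly-free flow from (6) keeps $\bar g_2\ge0$, where $\bar g_2$ is the coefficient of $I_2$ at zero field. All the points $\tilde C^{N}$ tabulated in [7] have $\bar g_2<0$.

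The $\epsilon$ expansion provides a check of the planar equations. In dimension $d$, the eigenvalues in (15) become $(d\mp2)/2$, while (17) and (19) are unchanged. In (22), $\kappa=dR^2/4$ and $\frac5{36}$ becomes $\frac14-d^{-2}$. For $d=4-\epsilon$ there is a solution with $\kappa\simeq4$ and $b_1\simeq\epsilon/4$. It has

$$\chi\simeq\tfrac\epsilon8(x^3-2x),\qquad1-\gamma\simeq\tfrac{3}{64}\epsilon^2,\qquad\Theta\simeq2(1-\gamma).$$

The lower eigenvalue of (19) is then $-d^2/4-\epsilon^2/2$, so $\Delta=d/2\pm i\epsilon/\sqrt2$. This is the complex dimension given by the one-loop $\beta$ functions of [1] at large $N$.

## V. Concluding remarks

We have classified the planar LPA fixed points accessible from the Ginzburg-Landau potentials (6), directly in $d=3$ and to all orders in the field. None is a critical point with a single relevant direction. This reverses the large-$N_f$ conclusion of [7], and Eq. (25) shows that the flavor continuous scenario fails at large $N_f$ even within the $\phi^6$ truncation.

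The result has three limits. First, it concerns the LPA, so the anomalous dimension and derivative interactions are neglected. Second, the classification holds at $N_f=\infty$. At finite $N_f$ we have shown only that the region $\bar g_2<0$ is inaccessible, which does not decide the order of the transition. Third, outside $\mathcal C$ we have not excluded fixed points whose density is positive on one interval and is not a semicircle. Such points, if they exist, cannot be reached from (6).

## Appendix A: Properties of $L$

**Equation (17).** Insert $f[x,z]=f[x,y]+(z-y)f[x,y,z]$ into the definition of $Lf(x)$, and do the same with $x\leftrightarrow y$. Subtracting gives

$$(Lf)[x,y]=2H[x,y]f[x,y]+2\,\mathrm P\!\!\int f[x,y,z]\Big(\frac1{x-z}+\frac1{y-z}\Big)\rho(z)\,dz.$$

The last term is $(L_x+L_y)f[x,y]$. Taking $f=\varphi$ and using (10) and (15) yields (17).

**Equation (18).** The ratio $\rho/\sqrt{R^2-x^2}$ is continuous and positive on $[-R,R]$. At the endpoints this follows from (21), since $\sum_j(2j+1)(-r)^j=(1-r)/(1+r)^2<1$. The form $\langle fLf\rangle$ is therefore comparable to that of the semicircle, and $L$ has discrete spectrum.

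Because $G(-x,-y)=G(x,y)$, the expansion of $G$ in eigenfunctions contains only odd-odd and even-even products. It suffices to show that $L\ge\frac12$ on odd functions and $L\ge1$ on even functions of mean zero.

*Odd functions.* Write $f=\varphi\psi$ with $\psi$ even. By (15),

$$\langle fLf\rangle-\tfrac12\|f\|^2=\langle\varphi(x)\varphi(y)\,\psi[x,y]^2\rangle.$$

Folding onto $x,y>0$ produces the kernel $(x-y)^{-2}-(x+y)^{-2}>0$, and $\varphi>0$ there. The right side is thus nonnegative.

*Even functions.* On $[0,R]$,

$$Lf(x)=2\,\mathrm P\!\!\int_0^RK(x,y)\,[f(x)-f(y)]\,\rho(y)\,dy,\qquad K=\frac{2(x^2+y^2)}{(x^2-y^2)^2}.$$

The kernel increases with $x$ for $x<y$ and decreases for $x>y$. So does $\min(K,M)$, which defines a bounded operator $L_M$. For large $C$, the operator $1-L_M/C$ therefore maps every increasing step function to a nondecreasing function. Hence $e^{-tL_M}$ preserves nondecreasing functions, and so does $e^{-tL}$, by monotone convergence of forms.

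Let $\lambda$ be the lowest nonzero even eigenvalue. Apply $e^{-t(L-\lambda)}$ to a nondecreasing function of mean zero that overlaps its eigenspace, and let $t\to\infty$. This gives a nondecreasing eigenfunction $e$.

Put $\bar G(x)=\int G(x,y)\rho(y)\,dy$. By (7) and (9), it is strictly decreasing for $x>0$. The definition of $L$ and the $y$ average of (17) give

$$(L-1)\varphi^2=-2\!\int\! G^2\rho(y)\,dy=-(L+2)\bar G .$$

Therefore $(\lambda-1)\langle e\varphi^2\rangle=-(\lambda+2)\langle e\bar G\rangle$. Chebyshev's inequality gives $\langle e\bar G\rangle<0$ and $\langle e\varphi^2\rangle\ge0$. Hence $\lambda>1$.

## Appendix B: Full stability matrix of the $\phi^6$ truncation

We use the six $\beta$ functions in Sec. III A of [7], with $\beta=k\partial_k$. Let $\delta=N^{-2}$ and $c=4/(3\pi^2)$. Let $s_*$ be the fixed point value of $1+\bar m^2$, and define

$$(h_1,h_2)=c\,s_*^{-3}(N^2\bar g_1,\,N\bar g_2),\qquad(l_1,l_2,h_3)=c^2s_*^{-5}(N^4\bar\lambda_1,\,N^3\bar\lambda_2,\,N^2\bar g_3),$$

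$$\sigma=\frac{1+\bar m^2}{s_*},\quad z=3h_3(1-4\delta)+l_2(1+4\delta),\quad u=h_1+h_2,\quad w=3l_1+2l_2+z.$$

At $\tilde C^N$ both $h_2$ and $z$ are $O(\delta)$. Up to terms that carry a factor $\delta$ or are quadratic in $(h_2,z)$,

$$\beta_\sigma=-2\sigma+\frac2{s_*}-\frac{u}{2\sigma^2},\qquad\beta_u=-u+\frac{u^2}{\sigma^3}-\frac{w}{4\sigma^2},\qquad\beta_w=\frac{3uw}{\sigma^3}-\frac{6u^3}{\sigma^4}.$$

The nontrivial zero is $u=2$, $w=8$, $s_*=\frac23$. Its characteristic polynomial is $\omega^3-9\omega^2+2\omega+18$, with one negative root and two positive roots.

At $\sigma=1$ the other three functions are

$$\beta_{h_2}=h_2(-1+2h_2+\dots)-z/4,$$

$$\beta_z=z\,(h_1+5h_2+\dots)+h_2\,(18h_3-12h_1h_2+\dots),$$

$$\beta_{h_3}=15\delta\,h_1h_3+h_2\,(6h_3+\dots),$$

where the dots carry a factor $\delta$ or $h_2^2$. With $\xi=z/h_2$ and $h_1=2-h_2$, they reduce to

$$\beta_{h_2}=h_2\big(-1+2h_2-\tfrac\xi4\big),\qquad\beta_{h_3}=6h_3(h_2+5\delta),$$

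$$\beta_\xi=\xi\big(3+2h_2+\tfrac\xi4\big)+18h_3-24h_2.$$

To leading order the fixed point is $h_2=-5\delta$, $\xi=-4$, $h_3=\frac49$. It has $N^3\bar g_2\to-10\pi^2/9\approx-10.97$. Table II of [7] gives $-12.67$, $-11.40$ and $-11.04$ for $N=10$, $20$ and $50$, which identifies this point as $\tilde C^N$.

The stability matrix in the variables $(h_2,\xi,h_3)$ is

$$\begin{pmatrix}-10\delta&\frac54\delta&0\\-32&1&18\\\frac83&0&0\end{pmatrix}.$$

The corrections are $O(\delta)$ in the middle row and $O(\delta^2)$ in the other two. These estimates include mixing with $(\sigma,u,w)$. That block depends on $(h_2,\xi,h_3)$ only at order $\delta$, and it enters the first and third rows only at order $\delta$.

The characteristic equation is

$$\omega^3-[1+O(\delta)]\,\omega^2+[30\delta+O(\delta^2)]\,\omega-60\delta+O(\delta^2)=0.$$

One root is near $1$, and the other two are (25).

For $C_1^\infty$, the sextic block of the stability matrix is triangular, with diagonal entries $3(h_1+h_2)$, $h_1+5h_2$ and $6h_2$. Table I of [7] gives $h_2/h_1\approx-0.11$ with $h_1>0$, so the determinant of this block is negative. The reduced matrix of [7] is its Schur complement. It has one relevant direction, so its determinant is also negative. The full determinant is therefore positive, and the number of relevant directions is even.

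## Appendix C: Sign of $\bar g_2$ at finite $N$

Let $s_1\ge\dots\ge s_N$ be the eigenvalues of $J^\dagger J$, and put $P_k=s_1+\dots+s_k$. The potential $V$ is Schur convex if $\partial V/\partial s_1\ge\dots\ge\partial V/\partial s_N$. Equivalently, it is nondecreasing in each $P_k$ with $k<N$.

Let $\phi_i$ be the singular values of $\Phi$, and put $a_i=\phi_i^{-1}\partial U/\partial\phi_i$. Then $2\,\partial V/\partial s_i=a_i/(1+a_i)$. So $V$ is Schur convex exactly when $U$ is Schur convex in the $\phi_i^2$. The potentials (6) have this property, and at small fields it implies $\bar g_2\ge0$. It remains to show that (2) preserves it.

Equation (2) is composed of a dilation, a multiplication of $V$ by a positive number, and the heat flow of $e^{-V}$. Only the heat flow needs an argument. It averages $e^{-V}$ over a Brownian motion of $J$, under which the $s_i$ neither collide nor vanish [19]. Their generator is

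$$4\sum_i(s_i\partial_i^2+\partial_i)+8\sum_{i\ne j}\frac{s_i}{s_i-s_j}\,\partial_i .$$

Using a space-time white noise $W$, as in [20], this process can be realized as

$$dP_k=\sqrt8\,W(dt,[0,P_k])+B_k\,dt,\qquad B_k=4k^2+8\sum_{i\le k<j}\frac{s_i}{s_i-s_j}.$$

The drift $B_k$ is symmetric and convex in $(s_1,\dots,s_k)$, and separately in $(s_{k+1},\dots,s_N)$. Hence $\partial B_k/\partial P_l\ge0$ for $l\ne k,N$.

Drive two copies with the same noise, starting from $P_k\le P_k'$ and $P_N=P_N'$. The difference $P_k-P_k'$ has quadratic variation $8|P_k-P_k'|\,dt$, so it has no local time at zero by the Yamada-Watanabe argument. Since $B_N$ is constant, $P_N=P_N'$ persists.

Stop the processes when either leaves a compact convex subset of the region $s_1>\dots>s_N>0$. Tanaka's formula and the monotonicity of $B_k$ show that $Y(t)=\mathbb E\sum_k(P_k-P_k')_+$ obeys $Y(t)\le C\int_0^tY$. Thus $Y=0$, and exhausting the region shows that the order is preserved for all times.

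The heat flow therefore keeps $e^{-V}$ nonincreasing in each $P_k$ with $k<N$, as required.
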